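\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Sp{\mathbb S}
\def\K{\mathbb F_2}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\Hs{\mathcal H}
\def\Sh{\mathcal S}

\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{lem}[theo]{\textbf{Lemma}}
\newtheorem{cor}[theo]{\textbf{Corollary}}
\newtheorem{defi}[theo]{\textbf{Definition}}
\newtheorem{assumption}[theo]{\textbf{Assumption}}
\newtheorem{rem}[theo]{\textbf{Remark}}

\title{\bf Hypersurfaces of constant type in spheres: an answer to a question of Gromov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\vspace{10pt}

\begin{abstract} A closed hypersurface of a round sphere has constant type $(p,q)$ if its second fundamental form is everywhere nondegenerate, with $p$ negative and $q$ positive eigenvalues. Gromov asked whether such hypersurfaces can have arbitrarily large Betti numbers. We show that they can, in each of the spheres $\Sp^7,\Sp^{11},\Sp^{15},\dots$, and that every finitely presented group is the fundamental group of such a hypersurface of $\Sp^{15}$. Our examples have $p=q$, they are centrally symmetric, and their Gauss map is injective. When $|p-q|\geq 2$ the situation is the opposite: under these last two conditions, we prove that the sum of the mod $2$ Betti numbers divides $4(q^2-p^2)$.
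\end{abstract}

\section{Introduction}\label{s:intro}

We study the closed hypersurfaces $W$ of the unit sphere $\Sp^{N}\subset\R^{N+1}$ whose principal curvatures satisfy, at every point,
\begin{equation}\label{type}
\lambda_1\leq\cdots\leq\lambda_p<0<\lambda_{p+1}\leq\cdots\leq\lambda_{p+q},\qquad p+q=N-1 .
\end{equation}
Our aim is to understand how much this sign condition restricts the topology of $W$.

\medskip

In Euclidean space, a closed hypersurface always has a point where the second fundamental form is definite, so \eqref{type} can only hold with $pq=0$. In the sphere, the case $pq=0$ leads to convex hypersurfaces, see do Carmo and Warner \cite{dCW}, but all the other types occur as well. The simplest example is the boundary $\Sp^p\times\Sp^q$ of a tube around a great $p$-sphere. Further examples are found among isoparametric hypersurfaces, for instance those built by Ferus, Karcher and M\"unzner \cite{FKM} from Clifford algebras. By M\"unzner's theorem \cite{Mun}, the mod $2$ Betti numbers of an isoparametric hypersurface add up to at most $12$, whatever the dimension.

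Gromov discusses condition \eqref{type} in his lectures on the sign of curvature \cite[\S$\frac12$]{Gro}. He notes that little is known beyond such examples, and raises the question of whether closed hypersurfaces of constant type in a sphere can have arbitrarily large Betti numbers.

Condition \eqref{type} is projectively invariant. In real projective space it was considered by Arnold \cite{Arn}, who asked to what extent the hypersurfaces satisfying it resemble quadrics. We refer to Khovanskii and Novikov \cite{KN} for results in this direction.

\medskip

The difficulty is that \eqref{type} cannot be preserved by a small surgery, since a small sphere or a small handle carries points of another type. One therefore needs a global construction. In $\Sp^3$, the preimage of any closed curve under the Hopf map is a flat torus, see Pinkall \cite{Pin}, and thus has type $(1,1)$. In their work on Dupin hypersurfaces, Miyaoka and Ozawa \cite{MO} computed the principal curvatures of preimages under the Hopf map $\Sp^7\to\Sp^4$, and found that they come in pairs $\lambda,-1/\lambda$. This is the closest earlier result. An answer to Gromov's question in $\Sp^7$ can be read off from it, although we have not seen this pointed out.

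Hopf fibrations exist in only a few dimensions. We use instead the quadratic maps associated with Clifford systems, which appear in \cite{FKM} and whose fibres were studied by Radeschi \cite{Rad}. We show that the principal curvatures of the preimage of any hypersurface still come in pairs $\lambda,-1/\lambda$. This answers the question in every dimension $N\geq 7$ with $N\equiv3 \pmod 4$, and it allows us to prescribe much of the topology.

We then ask whether the equality $p=q$, which these examples all satisfy, is an accident of the construction. Within a natural class that contains the examples, we prove that the Betti numbers are bounded as soon as $|p-q|\geq2$. The proof relies on the Radon transform of sheaves, see Brylinski \cite{Bry} and Kashiwara and Schapira \cite{KS}. From it we extract a quadratic equation for the Poincar\'e polynomial of a domain bounded by $W$.

\section{Main results}\label{s:results}

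Throughout, a \emph{closed hypersurface} is smooth, compact, connected, embedded and without boundary. If $W\subset\Sp^N$ is one, a choice of unit normal defines the Gauss map $\nu:W\to\Sp^N$ and the shape operator $\Sh=d\nu$. The eigenvalues of $\Sh$ are the principal curvatures, and $\det \Sh$ is the Gauss-Kronecker curvature. For a space $X$, we write
$$
b(X):=\sum_j\dim H^j(X;\K).
$$

\begin{defi}[Constant type, bismooth hypersurfaces]\label{def:type}
A closed hypersurface $W\subset\Sp^N$ has type $(p,q)$ if \eqref{type} holds everywhere for one of the two unit normals.

It is called bismooth if, in addition, $W=-W$ and the Gauss map is injective.
\end{defi}

\begin{rem}[Projective meaning]
Under \eqref{type} the Gauss map is an immersion. A bismooth hypersurface therefore projects to a smooth hypersurface of $\R P^N$ whose projective dual is also a smooth hypersurface.
\end{rem}

Here is the answer to Gromov's question. We denote by $\Sigma_g$ the closed orientable surface of genus $g$, and by $V_2(\C^k)$ the manifold of unitary $2$-frames in $\C^k$.

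\begin{theo}[Unbounded Betti numbers, $p=q$ odd]\label{th:unbounded}
Let $p=2k-1$ with $k\geq2$. For every $g\geq0$, there is a real algebraic bismooth hypersurface $W_g\subset\Sp^{2p+1}$ of type $(p,p)$ which is diffeomorphic to $\Sigma_g\times V_2(\C^k)$. In particular,
$$
b(W_g)=8(g+1),\qquad \dim H^1(W_g;\mathbb Q)\geq 2g .
$$
\end{theo}

This is a special case of a more general construction. Recall that the Hurwitz-Radon number of $l=2^{4r+s}l'$, with $l'$ odd and $0\leq s\leq3$, is $\rho(l):=8r+2^s$.

\begin{assumption}[Dimensions]\label{ass:dim}
The integers $l$ and $m$ satisfy $1\leq m\leq\rho(l)$ and $l\geq m+2$.
\end{assumption}

\begin{theo}[Prescribed topology]\label{th:prescribed}
Under Assumption \ref{ass:dim}, there is an $\Sp^{l-m-1}$-bundle $V_{l,m}$ over $\Sp^{l-1}$ with the following property. For every closed hypersurface $M\subset\R^{m+1}$, there is a real algebraic closed hypersurface $W\subset\Sp^{2l-1}$ such that
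\begin{enumerate}
\item[(i)] $W$ is diffeomorphic to $M\times V_{l,m}$,
\item[(ii)] $W$ has type $(l-1,l-1)$, and its Gauss-Kronecker curvature is identically $(-1)^{l-1}$,
\item[(iii)] $W$ is bismooth.
\end{enumerate}
\end{theo}

\begin{cor}[Groups and homotopy types]\label{cor:groups}
The following holds.
\begin{enumerate}
\item[(i)] Let $k\geq2$. Every finitely presented group is the fundamental group of a bismooth hypersurface of $\Sp^{8k-1}$.
\item[(ii)] Every finite connected simplicial complex is a homotopy retract of a bismooth hypersurface of some sphere.
\end{enumerate}
\end{cor}

Our second result shows that nothing of this kind happens for unbalanced types.

\begin{theo}[Bounded Betti numbers, $|p-q|\geq2$]\label{th:bounded}
Let $p,q\geq1$ with $|p-q|\geq2$, and let $W\subset\Sp^{p+q+1}$ be a bismooth hypersurface of type $(p,q)$. Then
$$
b(W)\ \text{ divides }\ 4\,(q^2-p^2).
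$$
\end{theo}

For instance, fix $N\geq7$ with $N\equiv3\pmod4$. Then $p-q$ is even, so Theorems \ref{th:unbounded} and \ref{th:bounded} together cover all the indefinite types. In such a sphere, the bismooth hypersurfaces of type $(p,q)$ have unbounded Betti numbers if and only if $p=q$. The cases that we leave open are listed in subsection \ref{ss:final}.

\medskip

Section \ref{s:preli} gathers three tools: Clifford systems, a lemma of linear algebra, and a lemma on fundamental groups. Section \ref{s:proofs} contains the proofs, first those of Theorems \ref{th:unbounded} and \ref{th:prescribed} and of Corollary \ref{cor:groups}, then that of Theorem \ref{th:bounded}.

\section{Preliminaries}\label{s:preli}

\subsection{Clifford systems}\label{ss:clifford}

The material of this subsection is classical, see \cite{FKM}, \cite{Rad}. Let Assumption \ref{ass:dim} hold. By the Hurwitz-Radon theorem, there are real $l\times l$ matrices $E_1,\dots,E_m$ such that $\sum b_iE_i$ is orthogonal for every unit vector $b\in\R^m$. On $\R^{2l}=\R^l\times\R^l$ we define the symmetric operators
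$$
P_0(u,v):=(u,-v),\qquad P_i(u,v):=(E_i^Tv,E_iu)\quad(1\leq i\leq m).
$$
For $a\in\R^{m+1}$ we set $P_a:=\sum_{i=0}^m a_iP_i$. Then
\begin{equation}\label{clifford}
P_aP_b+P_bP_a=2\langle a,b\rangle I,\qquad\text{hence}\qquad \langle P_ax,P_bx\rangle=\langle a,b\rangle|x|^2 .
\end{equation}
We consider the quadratic map
$$
\pi:\Sp^{2l-1}\to\R^{m+1},\qquad \pi(x):=\big(\langle P_0x,x\rangle,\dots,\langle P_mx,x\rangle\big).
$$
On the sphere, the function $\pi_a:=\langle a,\pi\rangle$ has gradient and Hessian
\begin{equation}\label{derivatives}
\nabla\pi_a(x)=2\big(P_a-\pi_a(x)\big)x,\qquad \nabla^2\pi_a(x)(X,X)=2\big\langle\big(P_a-\pi_a(x)\big)X,X\big\rangle .
\end{equation}
Let $\mathbb B$ be the open unit ball of $\R^{m+1}$, and let $V_{l,m}:=\pi^{-1}(0)$.

\begin{lem}[The fibration]\label{lem:fibration}
The set $V_{l,m}$ is an $\Sp^{l-m-1}$-bundle over $\Sp^{l-1}$, and $\pi:\pi^{-1}(\mathbb B)\to\mathbb B$ is a trivial bundle with fibre $V_{l,m}$.
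\end{lem}

\begin{proof}
A point $(u,v)$ lies in $V_{l,m}$ if and only if $|u|^2=|v|^2=\frac12$ and $v$ is orthogonal to $E_1u,\dots,E_mu$. These $m$ vectors are nonzero and mutually orthogonal, which gives the first claim.

By \eqref{clifford} and \eqref{derivatives}, we have $|\nabla\pi_a|^2=4(|a|^2-\langle a,\pi\rangle^2)$. This is positive when $a\neq0$ and $|\pi|<1$. Thus $\pi$ is a proper submersion over the contractible set $\mathbb B$, and Ehresmann's theorem applies.
\end{proof}

\subsection{A linear algebra tool}\label{ss:linear}

The next lemma describes perturbations, of arbitrary size, that cannot make an eigenvalue cross zero.

\begin{lem}[Isotropic perturbations]\label{lem:linear}
Let $T$ be a Euclidean space of dimension $2p$. Let $\Sh_0$ be an invertible symmetric operator on $T$, with $p$ positive and $p$ negative eigenvalues, such that $\Sh_0-\Sh_0^{-1}=\kappa I$ for some $\kappa\in\R$. Let $E\subset T$ be a subspace such that
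\begin{equation}\label{isotropic}
\langle\Sh_0^{-1}e,e\rangle=0,\quad\forall e\in E .
\end{equation}
Then, for every symmetric operator $R$ with range in $E$, the eigenvalues of $\Sh_0+R$ can be arranged in $p$ pairs, each with product $-1$.
\end{lem}

\begin{proof}
Put $J:=\Sh_0^{-1}$, so that $J^2=I-\kappa J$. Polarizing \eqref{isotropic}, we get $JE\perp E$, and then $\langle Je,Je'\rangle=\langle e,e'\rangle$ for all $e,e'\in E$.

Let $e_1,\dots,e_k$ be an orthonormal basis of $E$ with $Re_i=r_ie_i$. The vectors $e_i$, $Je_i$ form an orthonormal family. Since $R$ vanishes on $E^\perp$, we have
$$
(\Sh_0+R)e_i=(\kappa+r_i)e_i+Je_i,\qquad(\Sh_0+R)Je_i=e_i .
$$
Hence the plane spanned by $e_i$ and $Je_i$ is invariant under $\Sh_0+R$, with determinant $-1$. The same is true for $\Sh_0$.

On the orthogonal complement of these $k$ planes, $\Sh_0+R$ coincides with $\Sh_0$, which has there $p-k$ eigenvalues of each sign. They are roots of $\lambda^2-\kappa\lambda-1$, and the product of the two roots is $-1$.
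\end{proof}

\subsection{A topological tool}\label{ss:frankel}

A closed hypersurface of $\Sp^N$ bounds two compact connected domains, which we call its \emph{sides}. The following lemma uses the second variation argument of Frankel \cite{Fra}, in the spirit of Wilking's connectedness principle \cite{Wil}.

\begin{lem}[Fundamental groups of the sides]\label{lem:frankel}
Let $X\subset\Sp^N$ be a closed hypersurface of type $(p,q)$ with $|p-q|\geq2$. Then $\pi_1(X)$ maps onto the fundamental group of each side of $X$.
\end{lem}

\begin{proof}
Changing the normal if needed, we assume $q\geq p+2$. Let $\Omega$ be the side for which $\nu$ is the outer normal, and let $\Omega'$ be the other side.

Consider a geodesic segment of length $r>0$ which meets $X$ orthogonally at its end points $x$, $y$, and which lies in $\Omega$ near each of them. Let $e$ be a parallel field orthogonal to the segment. Take a variation with field $e$ and with end points on $X$. The second variation of its length is
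\begin{equation}\label{second-variation}
-r|e|^2-\langle\Sh_xe,e\rangle-\langle\Sh_ye,e\rangle .
\end{equation}
These fields form a space of dimension $p+q$, and each of $\Sh_x$, $\Sh_y$ is positive on a subspace of dimension $q$. So \eqref{second-variation} is negative definite on a subspace of dimension $q-p\geq2$.

$\bullet$ Suppose that $\pi_1(X)\to\pi_1(\Omega)$ is not onto. Then the universal cover of $\Omega$ has disconnected boundary. Since $\Omega$ is compact, there is a shortest path among those joining two different boundary components. It is a geodesic which meets the boundary only at its end points, and orthogonally. This contradicts \eqref{second-variation}.

$\bullet$ We now show that $\Omega'$ is simply connected. Consider the distance function $\delta(x,y)$ of the sphere on the manifold with corners $\Omega'\times\Omega'$. Where $0<\delta<\pi$, this function is smooth and both of its partial gradients are nonzero. It can therefore be decreased to first order within $\Omega'\times\Omega'$, unless $x,y\in X$ and the segment $[x,y]$ is of the kind considered above. At such a pair, \eqref{second-variation} shows that the Hessian of $\delta|_{X\times X}$ has index at least $2$.

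Fix a small $\varepsilon>0$. On $\{\varepsilon\leq\delta\leq\pi-\varepsilon\}$, this lower bound on the index persists under a $C^2$-small perturbation which makes $\delta$ a Morse function. By Morse theory on manifolds with corners, see \cite{GM}, the sublevel sets then change only by the attachment of cells of dimension at least $2$. Hence every loop in $\{\delta<\pi\}$ can be deformed into an arbitrarily small neighbourhood of the diagonal, where its two components are freely homotopic in $\Omega'$.

Given a smooth loop $\gamma$ in $\Omega'$, choose $y\in\Omega'$ such that $-y$ is not on $\gamma$. Applying the above to the loop $(\gamma,y)$, we see that $\gamma$ is null-homotopic.
\end{proof}

\section{Hypersurfaces of constant type}\label{s:proofs}

\subsection{The case $p=q$}\label{ss:flexible}

In this subsection Assumption \ref{ass:dim} is in force, and we keep the notations of subsection \ref{ss:clifford}.

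\begin{lem}[Lifting a hypersurface]\label{lem:lift}
Let $M\subset\mathbb B$ be any closed hypersurface. Then $W:=\pi^{-1}(M)$ satisfies $(i)$, $(ii)$ and $(iii)$ of Theorem \ref{th:prescribed}.
\end{lem}

\begin{proof}
By Lemma \ref{lem:fibration}, $W$ is a compact hypersurface diffeomorphic to $M\times V_{l,m}$. It is connected because $l\geq m+2$. This gives $(i)$.

We turn to $(ii)$. Let $f$ be the signed Euclidean distance to $M$, so that $W$ is the zero set of $F:=f\circ\pi$. Fix $x\in W$ and put
$$
y:=\pi(x),\qquad a:=\nabla f(y),\qquad P:=P_a,\qquad c:=\langle a,y\rangle=\langle Px,x\rangle,\qquad s:=\sqrt{1-c^2}.
$$
We have $|a|=1$, $P^2=I$ and $s>0$. By \eqref{derivatives}, $\nabla F(x)=2(P-c)x$, which has length $2s$. Therefore
\begin{equation}\label{normal}
\nu(x)=\frac{(P-c)x}{s},\qquad T:=T_xW=\{x,Px\}^\perp .
\end{equation}
By the chain rule and \eqref{derivatives}, for $X\in T$,
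\begin{equation}\label{shape}
\langle\Sh X,X\rangle=\frac{\nabla^2F(X,X)}{2s}=\frac{\langle(P-c)X,X\rangle}{s}+\frac{D^2f(y)(d\pi X,d\pi X)}{2s}.
\end{equation}
The space $T$ is invariant under $P$. So \eqref{shape} reads $\Sh=\Sh_0+R$, where $\Sh_0:=\frac1s(P-c)|_T$ and $R$ is the symmetric operator given by the last term. We check the hypotheses of Lemma \ref{lem:linear}.

$\bullet$ The involution $P$ anticommutes with $P_b$ for $b\perp a$, so its two eigenspaces have dimension $l$. The plane $T^\perp$ contains the nonzero eigenvectors $x\pm Px$. Hence $P|_T$ has eigenvalues $\pm1$, each with multiplicity $l-1$, and $\Sh_0$ has $l-1$ eigenvalues of each sign. Moreover $(P-c)(P+c)=s^2I$, so
$$
\Sh_0^{-1}=\frac{P+c}{s},\qquad\Sh_0-\Sh_0^{-1}=-\frac{2c}{s}I .
$$

$\bullet$ For $b\perp a$, we have $\langle P_bx,x\rangle=\langle b,y\rangle$ and $\langle P_bx,Px\rangle=0$. The orthogonal projection of $P_bx$ on $T$ is thus
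$$
\eta_b=P_bx-\frac{\langle b,y\rangle}{s^2}(x-cPx).
$$
Let $E:=\{\eta_b:b\perp a\}$. For $X\in T$, \eqref{derivatives} gives $\langle d\pi X,a\rangle=0$ and $\langle d\pi X,b\rangle=2\langle\eta_b,X\rangle$. So $d\pi$ vanishes on $T\cap E^\perp$, and the range of $R$ lies in $E$.

$\bullet$ Since $(P+c)(x-cPx)=s^2Px$, we have $(P+c)\eta_b=(P+c)P_bx-\langle b,y\rangle Px$. This vector belongs to $T$, so its scalar products with $\eta_b$ and with $P_bx$ agree. Using \eqref{clifford} and $P_bPP_b=-|b|^2P$, we find
$$
\langle(P+c)\eta_b,\eta_b\rangle=\langle P_bPP_bx,x\rangle+c|P_bx|^2-\langle b,y\rangle\langle Px,P_bx\rangle=-c|b|^2+c|b|^2-0=0 .
$$
This is \eqref{isotropic}.

By Lemma \ref{lem:linear}, the principal curvatures at $x$ form $l-1$ pairs with product $-1$. This proves $(ii)$.

It remains to prove $(iii)$. The map $\pi$ is even, so $W=-W$. From \eqref{normal} and \eqref{clifford} we get, for $b\perp a$,
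$$
\langle P\nu,\nu\rangle=\frac{c-2c+c^3}{s^2}=-\langle a,y\rangle,\qquad
\langle P_b\nu,\nu\rangle=\frac{-\langle b,y\rangle+c^2\langle b,y\rangle}{s^2}=-\langle b,y\rangle .
$$
In other words $\pi(\nu(x))=-y$. Thus $\nu(x)$ determines $y$, hence $a$, $c$ and $s$, hence $x=\frac1s(P+c)\nu(x)$. The Gauss map is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prescribed}]
After a dilation we have $M\subset\mathbb B$. Write $M$ as the regular zero set of a smooth function, and approximate this function in $C^1(\overline{\mathbb B})$ by a polynomial $h$. If the approximation is close enough, then $M':=\{h=0\}\cap\overline{\mathbb B}$ is a closed hypersurface of $\mathbb B$, diffeomorphic to $M$.

The vectors $P_ix$ are orthonormal, so $|\pi|\leq1$ by Bessel's inequality. Therefore $\pi^{-1}(M')$ is the algebraic set $\{h\circ\pi=0\}$, and Lemma \ref{lem:lift} applies to it.
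\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unbounded}]
Take $m=2$ and $l=2k$. Identify $\R^l$ with $\C^k$, and let $E_1$ and $E_2$ be the multiplications by $1$ and $i$. Then $V_{l,2}$ is diffeomorphic to $V_2(\C^k)$, whose integral cohomology is that of $\Sp^{2k-3}\times\Sp^{2k-1}$. We apply Theorem \ref{th:prescribed} to $\Sigma_g\subset\R^3$ and use the K\"unneth formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Let $X$ be a finite connected complex of dimension at most $d$, with $d\geq2$. Embed it in $\R^{2d+1}$, and let $M$ be the boundary of a smooth regular neighbourhood $U$ of $X$. Then $U\simeq X$ and $M\simeq U\setminus X$. Since $X$ has codimension at least $d+1$, the map $M\to U\simeq X$ is $d$-connected by general position. Consequently $M$ is connected, $\pi_1(M)\cong\pi_1(X)$, and the map has a right homotopy inverse.

Theorem \ref{th:prescribed}, with $m=2d$ and $l$ a large power of $2$, now gives $(ii)$. For $(i)$ we take for $X$ a $2$-complex with the given fundamental group, $m=4$ and $l=4k$. The manifold $V_{l,4}$ is simply connected because $l-5\geq3$.
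\end{proof}

\subsection{The case $|p-q|\geq2$}\label{ss:rigid}

Let $W$ be as in Theorem \ref{th:bounded}. We put $n:=p+q$, $N:=n+1$ and $\Sp:=\Sp^N$. Let $A$ be the side of $W$ for which $\nu$ is the outer normal, and let $A'$ be the other side. We do \emph{not} assume $p<q$. Every statement about $A$ therefore also applies to $A'$, with $p$ and $q$ exchanged.

As $W=-W$, we have $\nu(-x)=\pm\nu(x)$, and injectivity forces $\nu(-x)=-\nu(x)$. It follows that $A=-A$. The dual $W^*:=\nu(W)$ is a closed hypersurface with $W^*=-W^*$. Its normal at $\nu(x)$ is $x$ and its shape operator is $\Sh_x^{-1}$, so it has type $(p,q)$ as well.

All sheaves and cohomology groups have coefficients in $\K$. We use proper base change and the K\"unneth formula as in \cite[Chapter II]{KS}. We split the Poincar\'e polynomial $\Pi$ of $A$ as $\Pi=C+D$, where
$$
C(t):=\sum_{j\leq p}\dim H^j(A)\,t^j,\qquad D(t):=\sum_{j>p}\dim H^j(A)\,t^j .
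$$
Since $A'$ is connected, Alexander duality gives $H^j(A)=0$ for $j\geq n$.

For a complex of sheaves $\mathcal E$ on $\Sp$, we write $[\mathcal E]:=\sum_j\dim H^j(\Sp;\mathcal E)\,t^j$. Inequalities between polynomials are understood coefficientwise. If $\mathcal E_1\to\mathcal E_2\to\mathcal E_3$ is a distinguished triangle, the long exact sequence gives
\begin{equation}\label{subadditive}
[\mathcal E_2]\leq[\mathcal E_1]+[\mathcal E_3].
\end{equation}

\subsubsection{Cutting by hemispheres}

We set
$$
Z:=\{(a,x)\in\Sp\times A:\langle a,x\rangle>0\},\qquad\F:=R\sigma_!\K,
$$
where $\sigma:Z\to\Sp$ is the first projection. With $f_a:=\langle a,\cdot\rangle$, the stalk at $a$ of the cohomology sheaf $\Hs^j$ of $\F$ is
$$
\Hs^j_a=H^j_c\big(A\cap\{f_a>0\}\big)=H^j\big(A,A\cap\{f_a\leq0\}\big).
$$
It vanishes for $j>N$. We are going to compute the cohomology of $\F\otimes\F$ in two ways. The first one uses only the symmetry of $A$.

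\begin{lem}[Integrating over the hemispheres]\label{lem:integrate}
We have $[\F]=t^N\Pi$ and $[\F\otimes\F]=t^N(\Pi^2-\Pi)$.
\end{lem}

\begin{proof}
We have $H^j(\Sp;\F)=H^j_c(Z)$. The fibres of $Z\to A$ are open hemispheres, so $H^j_c(Z)\cong H^{j-N}(A)$.

By the K\"unneth formula, $H^j(\Sp;\F\otimes\F)=H^j_c(Z_2)$, where
$$
Z_2:=\{(a,x,y)\in\Sp\times A\times A:\langle a,x\rangle>0,\ \langle a,y\rangle>0\}.
$$
Let $\Delta:=\{(x,-x):x\in A\}\subset A\times A$. The fibre of $Z_2\to A\times A$ is empty over $\Delta$. Elsewhere it is an open subset of $\Sp$ homeomorphic to $\R^N$. Its compactly supported cohomology is then concentrated in degree $N$, where it maps isomorphically to $H^N(\Sp)$. Hence $H^j_c(Z_2)\cong H^{j-N}(A\times A,\Delta)$. Finally, $\Delta$ is a retract of $A\times A$ homeomorphic to $A$, so this pair has Poincar\'e polynomial $\Pi^2-\Pi$.
\end{proof}

The second way starts from the stalks of $\F$, and this is where the type of $W$ enters.

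\begin{lem}[Crossing the dual hypersurface]\label{lem:crossing}
There is a component $B$ of $\Sp\setminus W^*$ such that the following holds.
\begin{enumerate}
\item[(i)] For $j<p$, we have $\Hs^j=0$.
\item[(ii)] $\Hs^p$ is the constant sheaf $\K$ on $B$, extended by zero.
\item[(iii)] For $j>p$, the sheaf $\Hs^j$ is constant on $\Sp$.
\end{enumerate}
\end{lem}

\begin{proof}
We first describe $\F$ locally. If $a_0\notin W^*$, the hyperplane $a_0^\perp$ is transverse to $W$. The family of pairs $(A,A\cap\{f_a\leq0\})$ is then trivial near $a_0$, and the $\Hs^j$ are locally constant there.

Let now $a_0\in W^*$. Since $\nu$ is injective, $a_0^\perp$ is tangent to $W$ at exactly two points $\pm x_0$, where $\nu(x_0)=-a_0$. At $x_0$, the gradient of $f_{a_0}$ points into $A$, and the Hessian of $f_{a_0}|_W$ is $\Sh_{x_0}$, which is nondegenerate of index $p$. For $a$ near $a_0$, let $\tau(a)$ be the value of $f_a|_W$ at its critical point near $x_0$. The function $\tau$ has gradient $x_0$ at $a_0$, and it vanishes exactly on $W^*$.

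By the Morse lemma with parameters, there are coordinates $(u,v)\in\R^n\times\R$ near $x_0$, depending smoothly on $a$, in which $A=\{v\geq0\}$ and
$$
f_a=\tau(a)+v+Q(u).
$$
Here $Q$ is a fixed nondegenerate quadratic form of index $p$. In the antipodal coordinates near $-x_0$ we have $f_a=-\tau(a)-v-Q(u)$. Away from $\pm x_0$, the level $\{f_a=0\}$ is transverse to $W$. So, near $a_0$, our family of pairs is the pullback by $\tau$ of a one-parameter family.

Near $-x_0$, the set $A\cap\{f_a\leq0\}$ is $\{v\geq\max(0,-\tau-Q)\}$, and it undergoes no topological change. Near $x_0$, it is $\{0\leq v\leq-\tau-Q\}$, which retracts onto $\{Q\leq-\tau\}$. Thus, up to homotopy, the set for $\tau\leq0$ is obtained from the set for $\tau>0$ by attaching one $p$-cell. It follows that the $\Hs^j$ are locally constant on $\{\tau\leq0\}$, and that the natural map from the stalk of $\F$ at $\tau=0$ to a nearby stalk with $\tau>0$ has cone $\K[-p]$.

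The condition $\tau>0$ defines a continuous coorientation of the connected hypersurface $W^*$. It therefore singles out a component $B$ of $\Sp\setminus W^*$. Put $B':=\Sp\setminus B$. Each $\Hs^j$ is described by a local system $L^j$ on $B'$, a local system $M^j$ on $\overline B$, and a morphism
$$
\gamma^j:L^j|_{W^*}\to M^j|_{W^*}.
$$
A global section of $\Hs^j$ is a pair of sections of $L^j$ and $M^j$ that match through $\gamma^j$. The ranks of the $\gamma^j$ are constant along $W^*$, so one of the following holds.
\begin{enumerate}
\item[(a)] $\gamma^p$ is injective with cokernel of rank one, and the other $\gamma^j$ are isomorphisms.
\item[(b)] $\gamma^{p+1}$ is surjective with kernel of rank one, and the other $\gamma^j$ are isomorphisms.
\end{enumerate}

We shall use three facts. First, if $\gamma^j$ is an isomorphism, then $\Hs^j$ is locally constant on $\Sp$, hence constant. Second, if $j<N$ and $\Hs^i=0$ for all $i<j$, then Lemma \ref{lem:integrate} gives
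\begin{equation}\label{no-section}
H^0(\Sp;\Hs^j)=H^j(\Sp;\F)=0 .
\end{equation}
Third, by Lemma \ref{lem:frankel}, the group $\Gamma:=\pi_1(W^*)$ maps onto $\pi_1(\overline B)$ and onto $\pi_1(B')$. So any section over $W^*$ of a local system on $\overline B$, or on $B'$, extends to that whole side.

$\bullet$ Assume (b). By the first two facts and induction, $\Hs^j=0$ for $j\leq p$. A local system of rank one over $\K$ is trivial, so $\ker\gamma^{p+1}$ has a nonzero section. It extends to a section of $L^{p+1}$ over $B'$. Together with the zero section of $M^{p+1}$, this gives a nonzero global section of $\Hs^{p+1}$. Since $p+1<N$, this contradicts \eqref{no-section}.

$\bullet$ Hence (a) holds, and the first two facts give $(i)$ and $(iii)$. Let $\Gamma_1$ and $\Gamma_2$ be the kernels of $\Gamma\to\pi_1(\overline B)$ and $\Gamma\to\pi_1(B')$. The sphere is simply connected, so $\Gamma=\Gamma_1\Gamma_2$ by van Kampen's theorem. The group $\Gamma_2$ acts trivially on the fibre of $L^p$. So does $\Gamma_1$, because $\gamma^p$ is injective. Thus $L^p$ is constant.

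The image under $\gamma^p$ of any section of $L^p$ extends over $\overline B$, and this produces a global section of $\Hs^p$. By \eqref{no-section} we conclude that $L^p=0$. Then $M^p$ has rank one, which proves $(ii)$.
\end{proof}

Let $\G:=\Hs^p[-p]$. By Lemma \ref{lem:crossing}, there is a distinguished triangle
\begin{equation}\label{triangle}
\G\to\F\to\mathcal D,
\end{equation}
where the cohomology sheaves of $\mathcal D$ are the constant sheaves $\Hs^j$ with $p<j\leq N$.

\begin{lem}[The two pieces of $\F$]\label{lem:pieces}
For $j>p$, the rank of $\Hs^j$ is $\dim H^j(A)$. Moreover
$$
[\G]=t^NC+tD,\qquad\dim H^p(A)=1 .
$$
\end{lem}

\begin{proof}
Let $D^j$ be the fibre of the $j$-th cohomology sheaf of $\mathcal D$. The hypercohomology spectral sequence of $\mathcal D$ has only two columns, $0$ and $N$. Its differentials $D^j\to D^{j-N+1}$ vanish, since $j-N+1\leq1\leq p$ for $j\leq N$. So $H^j(\Sp;\mathcal D)\cong D^j\oplus D^{j-N}$. We also have
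$$
H^j(\Sp;\G)=H_c^{j-p}(B),\qquad H^j(\Sp;\F)\cong H^{j-N}(A).
$$
We insert these groups in the long exact sequence of \eqref{triangle}.

In degrees above $N+p$, the cohomology of $\G$ vanishes. This gives $D^j\cong H^j(A)$ for $j>p$. In particular $D^j=0$ for $j\geq n$, so $H^j(\Sp;\mathcal D)=0$ for $n\leq j\leq N+p$. Therefore $H^j(\Sp;\G)\cong H^{j-N}(A)$ for $N\leq j\leq N+p$. Taking $j=N+p$, we get $H^p(A)\cong H^N_c(B)=\K$.

In degrees $j<N$, the cohomology of $\F$ vanishes, so $H^j(\Sp;\G)\cong H^{j-1}(\Sp;\mathcal D)\cong D^{j-1}$. The formula for $[\G]$ follows.
\end{proof}

\subsubsection{An equation for the Poincar\'e polynomial}

Comparing the two descriptions of $\F\otimes\F$ gives only an inequality. The other side of $W$ turns it into an equality.

\begin{lem}[The quadratic equation]\label{lem:equation}
We have $C(1)=D(1)+2$ and
\begin{equation}\label{equation}
C\,(C-1-t^p)=D\,(1+t^{-q}+t^{-n}D).
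\end{equation}
\end{lem}

\begin{proof}
By \eqref{triangle} and Lemma \ref{lem:pieces}, $\F$ is an iterated extension of $\G$ and of shifted constant sheaves whose ranks are the coefficients of $D$. So \eqref{subadditive} gives $[\F\otimes\mathcal E]\leq[\G\otimes\mathcal E]+D\,[\mathcal E]$ for $\mathcal E=\F$ and for $\mathcal E=\G$. By Lemma \ref{lem:crossing} $(ii)$, we have $\G\otimes\G=\G[-p]$. Hence
$$
[\F\otimes\F]\leq[\G\otimes\F]+D\,[\F]\leq(t^p+D)\,[\G]+D\,[\F].
$$
We substitute the values from Lemmas \ref{lem:integrate} and \ref{lem:pieces} and divide by $t^N$:
$$
\Pi^2-\Pi\leq(t^p+D)(C+t^{-n}D)+D\,\Pi .
$$
With $\Pi=C+D$, this simplifies to
\begin{equation}\label{inequality}
C\,(C-1-t^p)\leq D\,(1+t^{-q}+t^{-n}D).
\end{equation}
Put $c:=C(1)$ and $d:=D(1)$. At $t=1$, \eqref{inequality} reads $c(c-2)\leq d(d+2)$, that is, $c\leq d+2$.

Let $c'$ and $d'$ be the corresponding numbers for $A'$, whose cohomology is split at degree $q$. We likewise have $c'\leq d'+2$. By Alexander duality, $\dim H^j(A')=\dim H^{n-j}(A)$ for $0<j<n$. Since $H^0(A)$, $H^0(A')$ and $H^p(A)$ have dimension one, this gives
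$$
c'=d+2,\qquad d'=c-2 .
$$
So $d+2\leq c$, and finally $c=d+2$. The two sides of \eqref{inequality} thus agree at $t=1$. As the inequality holds coefficientwise, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounded}]
We complete the squares in \eqref{equation}. Set
$$
U:=t^{-p/2}\,(2C-1-t^p),\qquad V:=t^{-q/2}\,(2t^{-p}D+1+t^q).
$$
Then
\begin{eqnarray*}
U^2&=&4t^{-p}\,C(C-1-t^p)+t^p+2+t^{-p},\\
V^2&=&4t^{-p}\,D(1+t^{-q}+t^{-n}D)+t^q+2+t^{-q}.
\end{eqnarray*}
Writing $t=e^{2\theta}$, equation \eqref{equation} becomes
$$
(V-U)(V+U)=2\cosh(2q\theta)-2\cosh(2p\theta)=4(q^2-p^2)\theta^2+O(\theta^4).
$$
At $\theta=0$ we have $U=2C(1)-2$ and $V=2D(1)+2$. By Lemma \ref{lem:equation}, both are equal to $b(A)$. Therefore
$$
V-U=\frac{2(q^2-p^2)}{b(A)}\,\theta^2+O(\theta^3).
$$
On the other hand, $V-U$ is an integer combination of functions $2e^{j\theta}$ and $2\cosh(j\theta)$ with $j\in\mathbb Z$. For each of these, the coefficient of $\theta^2$ is the integer $j^2$. So $b(A)$ divides $2(q^2-p^2)$.

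Finally, the Mayer-Vietoris sequence gives $H^j(W)\cong H^j(A)\oplus H^j(A')$ for $0<j<n$. By Alexander duality, $b(W)=2+2(b(A)-1)=2b(A)$. The theorem follows.
\end{proof}

\subsection{Further comments}\label{ss:final}

{\bf The role of the Hurwitz-Radon number.} No other map can replace $\pi$ so as to extend Lemma \ref{lem:lift} to larger values of $m$, or to unbalanced types. Indeed, let $\phi$ be a submersion from a neighbourhood of $x\in\Sp^N$ to $\R^{m+1}$, with $m\geq1$. Assume that the preimage of every hyperplane through $\phi(x)$ has nondegenerate second fundamental form at $x$. With $\phi_a:=\langle a,\phi\rangle$, consider on $T_x\Sp^N\times\R$ the quadratic forms
$$
(X,r)\mapsto\nabla^2\phi_a(X,X)+2r\,d\phi_a(X).
$$
They depend linearly on $a$. For $a\neq0$ they are nondegenerate, and their signature is that of the second fundamental form increased by $(1,1)$. Joining $a$ to $-a$, we see that $N+1=2l$ is even and that the type is $(l-1,l-1)$.

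By a theorem of Adams, Lax and Phillips \cite{ALP}, a linear space of real symmetric $2l\times2l$ matrices whose nonzero elements are invertible has dimension at most $\rho(l)+1$. Hence $m\leq\rho(l)$. In particular, arbitrary surfaces can be lifted in this way only when $N\equiv3\pmod4$.

\medskip

\noindent{\bf The equation when $p=q$.} For $p=q$, equation \eqref{equation} reduces to $U=V$, that is, $\Pi=(1+t^p)(C-t^p)$. This is a periodicity of the Betti numbers and it imposes no bound on them. It is satisfied by the preimage under $\pi$ of a handlebody of genus $g$, for which $\Pi=(1+gt)(1+t^{p-2})(1+t^p)$.

\medskip

\noindent{\bf What remains open.} Our results do not decide whether the Betti numbers are bounded when $p=q$ is even, or when $|p-q|=1$. For $|p-q|\geq2$, we prove boundedness only for bismooth hypersurfaces: central symmetry is used in Lemma \ref{lem:integrate}, and injectivity of the Gauss map in Lemma \ref{lem:crossing}. It is natural to ask whether the types of Theorem \ref{th:unbounded} are the only ones for which the Betti numbers of closed hypersurfaces are unbounded.

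\end{document}
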